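\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Two Aharonov--Bohm fluxes on the sphere, $\det(\Delta+m^2)$, and the corner function of R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Place two opposite Aharonov--Bohm fluxes on the round sphere at distance $\theta$. The determinants of the corresponding massive Laplace and Dirac operators define the corner functions $a_n(\theta)$ of the R\'enyi entropies of free fields in $2+1$ dimensions. We derive a closed formula for these determinants. For the scalar field and every integer $n\geq2$ we prove the conjecture of Bueno and Witczak-Krempa that all even Taylor coefficients of $a_n$ at $\theta=\pi$, apart from the constant term, are positive and that the radius of convergence is $\pi$. For both fields we show that $a_n$ obeys the convexity inequality which, for $n=1$, comes from strong subadditivity.

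\section{Introduction}

In a $(2+1)$-dimensional conformal field theory each corner of a planar region contributes a logarithmic term to the $n$-th R\'enyi entropy of the vacuum. Its coefficient $a_n(\theta)$ depends only on the theory and on the opening angle. For free fields Casini, Huerta and Leitao \cite{CH,CHL} reduced $a_n$ to a spectral problem on the sphere, and then to a system of six nonlinear differential and five algebraic equations. The first seven or eight coefficients of the expansion
\begin{equation}\label{series}
a_n(\pi-\eps)=\sum_{j\geq1}\sigma_n^{(j-1)}\eps^{2j},\qquad \sigma_n:=\sigma_n^{(0)},
\end{equation}
have been computed from this system, mostly numerically \cite{Helmes}. Bueno and Witczak-Krempa \cite{BWK} raised two problems about the series as a whole.
\begin{itemize}
\item They conjectured that all $\sigma_n^{(j)}$ are nonnegative and that the radius of convergence equals $\pi$; see also \cite[Sec.~III A]{Helmes}.
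\item For $n=1$ strong subadditivity gives $a_1''+a_1'/\sin\theta\geq0$ \cite{CHL}, and hence $a_1\geq-8\sigma_1\ln\sin(\theta/2)$. They asked whether the last bound holds coefficient by coefficient. For $n\geq2$ strong subadditivity is not available, and their bound is $a_n\geq\sigma_n\eps^2$.
\end{itemize}
In \cite{BWK} the first five coefficients are shown to be nonnegative by means of Hankel determinant inequalities from \cite{CH2}. Reflection positivity applies to partition functions rather than to their logarithms, and we know of no rigorous proof of these inequalities. Physical arguments valid for general line defects give the convexity of $a_n$ \cite{CHK} and a stronger inequality of the same type \cite{LMW}. The latter may overlap with our bound \eqref{bound}. We use none of these results.

Let $p,q$ be points of the unit sphere at distance $\theta=\pi-|\eps|$. Let $H_\eps$ be the operator $\Delta+1/4$ (the case $s=0$) or the square of the Dirac operator on positive spinors (the case $s=1/2$), twisted by the flat line bundle on $S^2\setminus\{p,q\}$ with holonomy $e^{2\pi i\alpha}$ around $p$. We take $0<\alpha<1$ if $s=0$ and $0<|\alpha|<1/2$ if $s=1/2$. For $\omega>0$ put
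$$
F(\eps)=\ln\frac{\det(H_\eps+\omega^2)}{\det(H_0+\omega^2)} .
$$
By \cite{CH,CHL}, the corner functions of the complex scalar and of the Dirac field are
\begin{equation}\label{an}
a_n(\pi-\eps)=\frac{(-1)^{2s+1}}{\pi(n-1)}\sum_\alpha\int_0^\infty F(\eps)\,d\omega,\qquad n=2,3,\dots
\end{equation}
The sum runs over $\alpha=k/n$, where $k=1,\dots,n-1$ for $s=0$, and $k$ takes the nonzero values among $-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2$ for $s=1/2$. We take \eqref{an} as the definition of $a_n$.

Set $\eta=\alpha+s-1/2$ and
\begin{equation}\label{A}
A=(-1)^{2s}\sin^2\pi\alpha\;\frac{\eta^2+\omega^2}{\sin^2\pi\eta+\sinh^2\pi\omega}.
\end{equation}
We obtain the explicit formula
\begin{equation}\label{main}
\frac{\det(H_\eps+\omega^2)}{\det(H_0+\omega^2)}=\det\bigl(1-A\,x\,K_+K_-\bigr),\qquad x=\cos^2(\theta/2),
\end{equation}
where $K_\pm$ are the integral operators in $L^2(0,1)$ with kernels
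$$
K_\pm(u,v)={}_2F_1(1\pm\eta+i\omega,\,1\pm\eta-i\omega;\,1;\,xuv).
$$
Our main result (Theorem~\ref{corner}) proves the above conjecture for the scalar field and all integers $n\geq2$. It also gives, for these $n$, the coefficientwise bound from the second problem. For both fields it shows that $a_n$ is a convex function of $-\ln\sin(\theta/2)$ and that
\begin{equation}\label{bound}
a_n(\theta)\geq-8\sigma_n\ln\sin(\theta/2).
\end{equation}
These statements are proved for each $\alpha$ and each $\omega$ separately. We do not treat $n=1$ or non-integer $n$, and the positivity of all coefficients for the Dirac field remains open.

We move one singular point by a cut-off diffeomorphism and express $F'$ through a coefficient of a solution that grows at a singular point. For conical metrics this technique is developed in \cite{HKK,KK}. For twist fields such solutions go back to \cite{SMJ} and underlie \cite{CH}. Here we keep all growing solutions, not only the square integrable ones. Their coefficients form an infinite matrix, the coordinate of a point of a Grassmannian in the sense of \cite{SW}. This matrix satisfies a Riccati equation, and for the scalar field all coefficients of that equation are nonnegative. The $\mathfrak{sl}_2$-module behind \eqref{main} is the one associated with the hypergeometric kernel in \cite{BO,Ok}. For related Fredholm determinants on the hyperbolic disk see \cite{PBT,Lis}.

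\section{Heat trace and the ratio of determinants}\label{heat}

Let $J_1,J_2,J_3$ be the generators of rotations acting on functions ($s=0$) or on positive spinors ($s=1/2$), and let $J_\pm=J_1\pm iJ_2$. In both cases our differential expression is
\begin{equation}\label{H}
H=J_1^2+J_2^2+J_3^2+\tfrac14=J_+J_-+(J_3-\tfrac12)^2 .
\end{equation}
Take polar coordinates $(r,\varphi)$ centred at $p$, and let $q_0$ be the antipode of $p$. In a unitary frame invariant under rotations about $p$,
$$
J_3=-i\partial_\varphi,\qquad J_\pm=e^{\pm i\varphi}\Bigl(\pm\partial_r+i\cot r\,\partial_\varphi+\frac{s}{\sin r}\Bigr).
$$
Twisted sections near $p$ expand in the modes $e^{i\mu_k\varphi}$, where $\mu_k=k+\frac12+\eta$ and $k\in\mathbb Z$. On the $k$-th mode
\begin{equation}\label{radial}
H=-\partial_r^2-\cot r\,\partial_r+\frac{\mu_k^2-2\mu_ks\cos r+s^2}{\sin^2r}+\frac14 .
\end{equation}
The indicial exponents are $\pm(\mu_k-s)$ at $p$ and $\pm(\mu_k+s)$ at $q_0$. None of them is an integer.

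The selfadjoint operator $H_0$ is specified by admitting, at both points, the exponent with the upper sign for $k\geq0$ and the one with the lower sign for $k<0$. For $s=0$ this is the Friedrichs extension. For $s=1/2$ it comes from the selfadjoint Dirac operator on spinors less singular than $\operatorname{dist}^{-1/2}$, as in \cite{CHL}. The eigenvalues of $H_0$ are $(|\mu_k|+l+\frac12)^2$, $l=0,1,\dots$

Put $T=\frac12(J_+-J_-)$. Then $e^{\eps T}$ is the action of a rotation through the angle $\eps$, which moves $q_0$ along a great circle to a point $q_\eps$. We regard twisted sections as having a jump across the arc of this circle from $p$ to $q_\eps$. For $|\eps|<\pi$ the operator $H_\eps$ has the same boundary condition as $H_0$ at $p$, and the rotated one at $q_\eps$. It is nonnegative and selfadjoint, and its eigenvalues grow linearly. We write $G_\eps=(H_\eps+\omega^2)^{-1}$, and call a section \emph{regular} at $p$ or $q_\eps$ if it coincides near that point with an element of the domain $\mathscr D(H_\eps)$.

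Fix $\eps_*<\pi$ and a punctured cap $U$ centred at $p$ that stays away from all $q_\eps$ with $|\eps|\leq\eps_*$. Let $\chi=\chi(r)$ be a smooth cut-off function which equals $1$ near $p$ and vanishes near $\partial U\setminus\{p\}$ and outside $U$. For small $h$ define
$$
(V_hu)(m)=(e^{-tT}u)(m)\big|_{t=h(1-\chi(m))}.
$$
This is the pullback by a diffeomorphism which is the identity near $p$ and a rotation outside $U$. Hence $V_h$ maps $\mathscr D(H_{\eps+h})$ onto $\mathscr D(H_\eps)$. The operator $H^{(h)}=V_hH_{\eps+h}V_h^{-1}$ differs from $H_\eps$ only on a compact annulus in $U$, and its coefficients are analytic in $h$. By interior elliptic estimates $H^{(h)}$ is a holomorphic family of type (A) \cite[Ch.~VII]{Kato}. Since $T$ commutes with $H$,
\begin{equation}\label{Hdot}
\dot H:=\partial_hH^{(h)}\big|_{h=0}=[H,(1-\chi)T]=-[H,\chi]\,T .
\end{equation}

\begin{lemma}\label{trace}
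The function $\Theta(t)=\Tr e^{-tH_\eps}-\Tr e^{-tH_0}$ is $O(t^\infty)$ as $t\to0+$. Thus the logarithm of the ratio of the $\zeta$-regularized determinants is
\begin{equation}\label{F}
F(\eps)=-\int_0^\infty e^{-\omega^2t}\,\Theta(t)\,\frac{dt}t .
\end{equation}
It is even in $\eps$, the integrals in \eqref{an} converge, and
\begin{equation}\label{dF}
F'(\eps)=\Tr\dot H(G_\eps-G_0),
\end{equation}
where $G_\eps-G_0$ is understood as an operator with smooth kernel on $U\times U$.
\end{lemma}
\begin{proof}
Duhamel's formula gives $\partial_\eps\Tr e^{-tH_\eps}=-t\Tr\dot He^{-tH_\eps}$. The half-turn about $p$ shows that the heat trace is even in $\eps$, so this derivative vanishes at $\eps=0$. The operator $\dot H$ does not depend on $\eps$. Therefore
$$
\partial_\eps\Theta(t)=-t\Tr\dot H\bigl(e^{-tH_\eps}-e^{-tH_0}\bigr).
$$
The two operators coincide in $U$. By finite propagation speed, the difference of their heat kernels is $O(t^\infty)$ with all derivatives on compact subsets of $U\times U$, uniformly for $|\eps|\leq\eps_*$. Integration in $\eps$ gives the first assertion, and differentiation of \eqref{F} gives \eqref{dF}. Since $\Theta$ is bounded, $F=O(|\ln\omega|)$ as $\omega\to0$. Also $F=O(\omega^{-\infty})$ as $\omega\to\infty$.
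\end{proof}

\section{Solutions near the singular points}

Let $\mathcal S_k$ be the two-dimensional space of solutions to $(H+\omega^2)u=0$ in the $k$-th mode. By \eqref{H},
$$
J_+J_-=-d_k\quad\text{on }\mathcal S_k,\qquad d_k=(k+\eta)^2+\omega^2>0 .
$$
Hence $J_+:\mathcal S_{k-1}\to\mathcal S_k$ is invertible. Put $\nu=\mu_0-s$ and $\tilde\nu=\mu_0+s$. Let $P,Q\in\mathcal S_0$ be Frobenius solutions with exponents $\nu,-\nu$ at $p$, and let $\tilde P,\tilde Q\in\mathcal S_0$ be Frobenius solutions with exponents $\tilde\nu,-\tilde\nu$ at $q_0$. For $k\in\mathbb Z$ write $P_k=J_+^kP$, and define $Q_k,\tilde P_k,\tilde Q_k$ in the same way.

A Frobenius solution at $p$ is a power of $r$ times an even power series, and $J_\pm$ shift the power by an odd integer. The two exponents $\pm(\mu_k-s)$ are incongruent modulo $2$. It follows that $P_k$ and $Q_k$ are Frobenius solutions with exponents $\mu_k-s$ and $s-\mu_k$. Likewise $\tilde P_k$ and $\tilde Q_k$ have exponents $\pm(\mu_k+s)$ at $q_0$.

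\subsection{Explicit calculation of the cross-ratio and of the matrices $J_\pm$}

\begin{lemma}\label{cross}
The four solutions can be normalized so that $Q=P+\tilde P$ and $\tilde Q=\beta P+\tilde P$, where
\begin{equation}\label{beta}
1-\beta=\frac{\sin^2\pi\eta+\sinh^2\pi\omega}{\cos^2\pi s+\sinh^2\pi\omega}.
\end{equation}
In particular, $A=d_0\beta/(1-\beta)$.
\end{lemma}
\begin{proof}
In the variable $y=\sin^2(r/2)$ the radial equation is hypergeometric, and the radial part of $P$ is proportional to
$$
y^{\nu/2}(1-y)^{\tilde\nu/2}\,{}_2F_1\Bigl(\tfrac{1+\nu+\tilde\nu}2+i\omega,\tfrac{1+\nu+\tilde\nu}2-i\omega;1+\nu;y\Bigr).
$$
We obtain $\tilde P$ by exchanging $(y,\nu)$ with $(1-y,\tilde\nu)$, and $Q,\tilde Q$ by changing the signs of $\nu,\tilde\nu$. By Gauss's connection formula, the Wronskian $[u,v]=y(1-y)(u'v-uv')$ of the solutions with exponents $\nu$ at $p$ and $\tilde\nu$ at $q_0$ is
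$$
\frac{\Gamma(1+\nu)\Gamma(1+\tilde\nu)}{\bigl|\Gamma\bigl(\frac{1+\nu+\tilde\nu}2+i\omega\bigr)\bigr|^2}\neq0 ,
$$
and the same holds for the other choices of signs. So each of $P,Q$ is independent of each of $\tilde P,\tilde Q$, and the normalization is possible. The cross-ratio does not depend on the normalization, whence
$$
1-\beta=\frac{[P,\tilde P][Q,\tilde Q]}{[P,\tilde Q][Q,\tilde P]}
=\frac{|\Gamma(\frac12+s+i\omega)\Gamma(\frac12-s+i\omega)|^2}{|\Gamma(\frac12+\mu_0+i\omega)\Gamma(\frac12-\mu_0+i\omega)|^2}
=\frac{|\cos\pi(\mu_0+i\omega)|^2}{|\cos\pi(s+i\omega)|^2}.
$$
This is \eqref{beta}. The last assertion follows from $\cos^2\pi s-\sin^2\pi\eta=(-1)^{2s}\sin^2\pi\alpha$.
\end{proof}

Introduce the positive numbers
$$
c_k=\sqrt{d_k}\quad(k\neq0),\qquad c_0=\sqrt{d_0/(1-\beta)}=\sqrt{d_0+A},
$$
and define $n_k$ by $n_0=1$, $n_{k-1}=c_kn_k$. Put
$$
\begin{aligned}
\phi_k&=n_kP_k,&\psi_k&=(-1)^{k+1}c_0n_k\tilde P_k&&(k\geq0),\\
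\phi_k&=n_kQ_k,&\psi_k&=(-1)^{k+1}c_0n_k\tilde Q_k&&(k<0).
\end{aligned}
$$
Then $\phi_k,\psi_k$ is a basis of $\mathcal S_k$, with $\phi_k$ regular at $p$ and $\psi_k$ regular at $q_0$. A solution $u$ in $U$ is regular at $p$ if and only if all its modes are multiples of the $\phi_k$. Indeed, either condition is equivalent to $\chi u=G_0[H,\chi]u$. The same is true at $q_0$ with $\psi_k$ in place of $\phi_k$.

Let $\mathsf S$ be the $\mathbb Z\times\mathbb Z$ matrix whose nonzero entries are $\mathsf S_{k,k-1}=c_k$. Let $\mathsf e$ be the matrix with the single nonzero entry $\mathsf e_{0,-1}=1$. Put $\mathsf J=\mathsf S+\mathsf S^t$ and $\mathsf E=\mathsf e+\mathsf e^t$.

\begin{lemma}\label{matrices}
In the basis $(\phi_k),(\psi_k)$ we have
$$
J_+=\begin{pmatrix}\mathsf S&A\mathsf e\\-\mathsf e&-\mathsf S\end{pmatrix},\quad
J_-=-\begin{pmatrix}\mathsf S^t&A\mathsf e^t\\-\mathsf e^t&-\mathsf S^t\end{pmatrix},\quad
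2T=\begin{pmatrix}\mathsf J&A\mathsf E\\-\mathsf E&-\mathsf J\end{pmatrix}.
$$
\end{lemma}
\begin{proof}
We have $J_+P_{k-1}=P_k$ and $J_-P_k=-d_kP_{k-1}$, and similarly for the other three families. This gives all entries except those connecting $k=-1$ with $k=0$. For these, Lemma~\ref{cross} yields
$$
\begin{aligned}
J_+\phi_{-1}&=c_0\phi_0-\psi_0,& J_+\psi_{-1}&=A\phi_0-c_0\psi_0,\\
J_-\phi_0&=-c_0\phi_{-1}+\psi_{-1},& J_-\psi_0&=-A\phi_{-1}+c_0\psi_{-1}.
\end{aligned}
$$
\end{proof}
The blocks of a matrix $X$ in this basis will be denoted by $X_{\phi\phi}$, $X_{\phi\psi}$, $X_{\psi\phi}$, $X_{\psi\psi}$.

\section{Perturbation of a singular point}

For $k\in\mathbb Z$ put
\begin{equation}\label{Y}
Y_k(\eps)=\chi\psi_k-G_\eps[H,\chi]\psi_k .
\end{equation}
This solves $(H+\omega^2)Y_k=0$ away from $p$ and $q_\eps$, it is regular at $q_\eps$, and $Y_k-\psi_k$ is regular at $p$. These properties determine $Y_k$, because $H_\eps+\omega^2>0$. In particular $Y_k$ does not depend on $\chi$, and $Y_k(0)=\psi_k$. Define matrices $Z(\eps)$ and $R(\eps)$ by
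\begin{equation}\label{ZR}
Y_k=\psi_k+\sum_jZ_{jk}\phi_j\ \text{ in }U,\qquad
e^{-\eps T}Y_k=\sum_jR_{jk}\psi_j\ \text{ near }q_0 .
\end{equation}

\begin{lemma}\label{riccati}
The entries of $Z$ and $R$ are real-valued and analytic on $(-\pi,\pi)$. They satisfy
\begin{equation}\label{ric}
\begin{aligned}
2Z'&=A\mathsf E+\mathsf JZ+Z\mathsf J+Z\mathsf EZ,&Z(0)&=0,\\
2R'&=R(\mathsf J+\mathsf EZ),&R(0)&=1,
\end{aligned}
\end{equation}
and $Z=Z^t$.
\end{lemma}
\begin{proof}
Take a cut-off function $\chi_1$ near $p$ supported where $\chi=1$. Then
$$
V_hY_k(\eps+h)-\chi_1\psi_k=-(H^{(h)}+\omega^2)^{-1}[H,\chi_1]\psi_k
$$
is an analytic function of $h$ with values in $\mathscr D(H_\eps)$. Near $p$ the operator $V_h$ is the identity, and near $q_\eps$ it is $e^{-hT}$. The coefficients in \eqref{ZR} are given by integrals over small circles around these points, so they are analytic. Differentiating at $h=0$, we also see that $\partial_\eps Y_k$ is regular at $p$ and that the solution $\partial_\eps Y_k-TY_k$ is regular at $q_\eps$.

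Put $M=T_{\psi\psi}+T_{\psi\phi}Z$. In $U$ we have
$$
TY_k=\sum_mM_{mk}\psi_m+\sum_j(T_{\phi\psi}+T_{\phi\phi}Z)_{jk}\phi_j .
$$
The first sum is finite, and the second is regular at $p$. By uniqueness,
$$
\partial_\eps Y_k-TY_k=-\sum_mM_{mk}Y_m .
$$
Comparing the expansions \eqref{ZR} of the two sides gives
\begin{equation}\label{ric2}
Z'=T_{\phi\psi}+T_{\phi\phi}Z-ZM,\qquad R'=-RM .
\end{equation}
By Lemma~\ref{matrices} this is \eqref{ric}. Each scalar equation in \eqref{ric} has finitely many terms, so the system determines all Taylor coefficients at $\eps=0$ recursively. These coefficients are real, and $Z^t$ solves the same equation as $Z$. Analyticity gives the remaining assertions.
\end{proof}

We shall compute with formal power series in $\eps$ whose coefficients are band matrices. Let $g=\exp(\eps T)$, formed from the matrix of Lemma~\ref{matrices}. Since $g'=Tg$, the series $g_{\phi\psi}g_{\psi\psi}^{-1}$ and $g_{\psi\psi}^{-1}$ solve \eqref{ric2}. Hence, as Taylor series,
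\begin{equation}\label{formal}
Z=g_{\phi\psi}g_{\psi\psi}^{-1},\qquad R=g_{\psi\psi}^{-1}.
\end{equation}

\begin{lemma}\label{square}
For $0<|\eps|<\pi$,
$$
Z_{0,-1}'-\frac{Z_{0,-1}}{\sin\eps}=A\,R_{0,-1}^2 .
$$
\end{lemma}
\begin{proof}
By analyticity it suffices to prove this for Taylor series. The invertible block matrix $\left(\begin{smallmatrix}0&A\\1&0\end{smallmatrix}\right)$ anticommutes with $T$, so it conjugates $g$ to $g^{-1}$. Therefore $(g^{-1})_{\phi\phi}=g_{\psi\psi}$.

By \eqref{formal}, the block row $(1,-Z)g$ has the form $(L,0)$. Multiplying by $g^{-1}$ gives $1=L(g^{-1})_{\phi\phi}$, so $L=R$. We also have $\binom Z1=g\binom0R$. Thus for every $X$ in the span of $J_\pm,J_3$,
\begin{equation}\label{X}
(1,-Z)\,X\binom Z1=R\,(g^{-1}Xg)_{\phi\psi}\,R .
\end{equation}
For $X=T$ the left side is $Z'$ by \eqref{ric2}, and we get $Z'=RT_{\phi\psi}R$. The matrix $J_3$ is diagonal, and
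$$
g^{-1}J_3g=\cos\eps\,J_3+\tfrac12\sin\eps\,(J_++J_-).
$$
So for $X=J_3$ formula \eqref{X} reads
$$
(j-k)Z_{jk}=\tfrac12\sin\eps\,\bigl(R\,(J_++J_-)_{\phi\psi}\,R\bigr)_{jk}.
$$
Subtracting, we find
$$
Z_{jk}'-\frac{(j-k)Z_{jk}}{\sin\eps}=-\bigl(R\,(J_-)_{\phi\psi}\,R\bigr)_{jk}=A\,R_{j,-1}R_{0k}.
$$
Take $j=0$ and $k=-1$.
\end{proof}

\section{Variation of $\ln\det$ and the corner function}

\begin{proposition}\label{variation}
We have $F'=\Tr(T_{\psi\phi}Z)=-Z_{0,-1}$.
\end{proposition}
\begin{proof}
By \eqref{Hdot} and \eqref{dF}, $F'=-\Tr B$ with $B=T(G_\eps-G_0)[H,\chi]$. We regard $B$ as an operator with smooth kernel on a closed annulus in $U$ whose interior contains the support of $d\chi$. Its trace is the sum over $k$ of the traces of its diagonal blocks with respect to the modes $e^{i\mu_k\varphi}$. The range of $B$ consists of solutions to $(H+\omega^2)u=0$. Hence the $k$-th block has range in $\mathcal S_k$, and its trace can be computed on $\mathcal S_k$.

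Since $G_\eps[H,\chi]\phi_k=\chi\phi_k$ for every $\eps$, we have $B\phi_k=0$. By \eqref{Y} and \eqref{ZR},
$$
B\psi_k=T(\psi_k-Y_k)=-\sum_jZ_{jk}T\phi_j .
$$
The coefficient of $\psi_k$ on the right is $-(T_{\psi\phi}Z)_{kk}$. It remains to sum over $k$ and to use $T_{\psi\phi}=-\mathsf E/2$ and $Z=Z^t$.
\end{proof}

Combining Proposition~\ref{variation} with Lemmas~\ref{riccati} and~\ref{square} we arrive at the following statement.

\begin{theorem}\label{system}
The function $F$ is analytic on $(-\pi,\pi)$. It is determined by $F(0)=0$, $F'=-Z_{0,-1}$ and the system \eqref{ric}. It satisfies
\begin{equation}\label{ode}
F''-\frac{F'}{\sin\eps}=-A\,R_{0,-1}^2,
\end{equation}
and its expansion at zero begins with
\begin{equation}\label{first}
F(\eps)=-\frac A4\,\eps^2-\frac{A(1+3c_0^2)}{96}\,\eps^4+O(\eps^6).
\end{equation}
\end{theorem}

Here \eqref{first} comes from the first three steps of the recursion in \eqref{ric}, together with $d_1+d_{-1}=2+2d_0$. The system can be integrated in closed form.

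\begin{theorem}\label{explicit}
Formula \eqref{main} holds for all $0<\theta\leq\pi$ and $\omega>0$.
\end{theorem}
\begin{proof}
Both sides are analytic in $\eps\in(-\pi,\pi)$, where $x=\sin^2(\eps/2)$. So we may compare Taylor series.

Let $V$ be the module with basis $e_k$, $k\in\mathbb Z$, and
$$
J_+e_k=e_{k+1},\qquad J_-e_k=-d_ke_{k-1},\qquad J_3e_k=\mu_ke_k .
$$
Each of the four families $P_k,Q_k,\tilde P_k,\tilde Q_k$ spans a copy of $V$. Let $T_V$ and $g_V$ be the matrices of $T$ and $\exp(\eps T)$ on $V$. Let $\Pi$ be the coordinate projection onto $k\geq0$, and put $\Pi'=1-\Pi$.

In this proof we replace $\psi_k$ by its multiple $\tilde P_k$ ($k\geq0$) or $\tilde Q_k$ ($k<0$). This does not affect $\Tr(T_{\psi\phi}Z)$. By Lemma~\ref{cross},
$$
\tilde Q_j=\tilde P_j+\beta P_j,\qquad\tilde P_j=(1+\xi)\tilde Q_j-\xi Q_j,\qquad\xi=\frac{\beta}{1-\beta}=\frac{A}{d_0}.
$$
Hence $g_{\psi\psi}=g_V+\xi\,\Pi'g_V\Pi$. Put
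$$
N=g_{\psi\psi}g_V^{-1}=1+\xi\,\Pi'g_V\Pi g_V^{-1}.
$$
Modulo any power of $\eps$ the matrix $N-1$ has finitely many nonzero entries, so $\det N$ is a well-defined series. From $g'=Tg$ and \eqref{formal} we get
$$
N'N^{-1}=T_{\psi\phi}Z+(T_{\psi\psi}-T_V)+[T_V,N-1]N^{-1}.
$$
The second term has finitely many nonzero entries and zero diagonal. The third has zero trace, since $N-1$ commutes with $N^{-1}$. By Proposition~\ref{variation}, $\det N=e^F$.

Now put $a=\tan(\eps/2)$ and $b=\sin(\eps/2)\cos(\eps/2)$, so that $ab=x$. The Gauss decomposition
$$
g_V=e^{aJ_+}e^{-bJ_-}(\cos(\eps/2))^{-2J_3}
$$
is an identity in the formal group of $\mathfrak{sl}_2$, and it is checked on $2\times2$ matrices. Its last factor commutes with $\Pi$. Therefore
$$
\det N=\det\bigl(1+\xi\,(e^{-aJ_+}\Pi'e^{aJ_+})(e^{-bJ_-}\Pi e^{bJ_-})\bigr).
$$
Let $e_k^*$ be the coordinate functionals. Since $[\Pi',J_+]=-e_0e_{-1}^*$ and $[\Pi,J_-]=d_0e_{-1}e_0^*$, the two factors equal $\Pi'+W$ and $\Pi+W'$, where
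$$
W=-\int_0^ae^{-uJ_+}e_0\,e_{-1}^*e^{uJ_+}\,du,\qquad
W'=d_0\int_0^be^{-vJ_-}e_{-1}\,e_0^*e^{vJ_-}\,dv .
$$
Here $W=\Pi W\Pi'$ and $W'=\Pi'W'\Pi$. The product of the two factors is thus $W'+WW'$, and block triangularity gives $\det N=\det(1+\xi WW')$. Finally,
$$
e_0^*e^{vJ_-}e^{-uJ_+}e_0=\sum_{m\geq0}\frac{d_1\cdots d_m}{m!^2}(uv)^m,\qquad
e_{-1}^*e^{uJ_+}e^{-vJ_-}e_{-1}=\sum_{m\geq0}\frac{d_{-1}\cdots d_{-m}}{m!^2}(uv)^m .
$$
After rescaling $u$ by $a$ and $v$ by $b$, these series become the kernels of $K_+$ and $K_-$. Hence $\Tr(WW')^m=(-d_0x)^m\Tr(K_+K_-)^m$ for all $m\geq1$, which proves \eqref{main}.
\end{proof}

We come to the main result. Put
$$
\ell(\eps)=-\ln\cos(\eps/2)=\sum_{j\geq1}\lambda_j\eps^{2j}.
$$
All $\lambda_j$ are positive, $\lambda_1=1/8$, and the radius of convergence is $\pi$. Note that $\ell=-\ln\sin(\theta/2)$.

\begin{theorem}\label{corner}
Let $n\geq2$ be an integer.
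\begin{enumerate}
\item[(a)] For the scalar field the series \eqref{series} has radius of convergence exactly $\pi$ and converges to $a_n(\pi-\eps)$ for $|\eps|<\pi$. Moreover,
$$
\sigma_n^{(j-1)}>8\sigma_n\lambda_j>0\qquad\text{for all }j\geq2 .
$$
In particular, $a_n$ is completely monotone on $(0,\pi]$, and every partial sum of \eqref{series} is a lower bound for it.
\item[(b)] For both fields $a_n$ is a convex function of $\ell$; equivalently, $a_n''+a_n'/\sin\theta\geq0$ on $(0,\pi)$ in the sense of distributions. The bound \eqref{bound} holds, with
$$
\sigma_n=\lim_{\eps\to0}\frac{a_n(\pi-\eps)}{\eps^2}=\frac1{4\pi(n-1)}\sum_\alpha\int_0^\infty|A|\,d\omega .
$$
\item[(c)] For the Dirac field and $n=2$ the series \eqref{series} also has radius of convergence exactly $\pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $f=(-1)^{2s+1}F$. By \eqref{A}, \eqref{ode} and \eqref{first},
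\begin{equation}\label{f}
f''-\frac{f'}{\sin\eps}=|A|\,R_{0,-1}^2,\qquad f=\frac{|A|}4\eps^2+O(\eps^4).
\end{equation}

We begin with (b). Since $\ell''=\ell'/\sin\eps$, the left side of the first equation in \eqref{f} equals $(\ell')^2\,d^2f/d\ell^2$. As $R_{0,-1}$ is real, $f$ is convex in $\ell$. Consequently $f/\ell$ decreases to $2|A|$ as $\eps\downarrow0$. Summing over $\alpha$ and integrating over $\omega$ gives (b); the limit passes under the integral by dominated convergence.

For (a) we have $A>0$, so all matrices $A\mathsf E$, $\mathsf J$, $\mathsf E$ in \eqref{ric} have nonnegative entries. By induction on the order, all Taylor coefficients of all entries of $Z$ and $R$ are nonnegative. Moreover, $R_{0,-1}=c_0\eps/2+O(\eps^2)$. The odd function $w=f'-2A\ell'=\sum_mw_m\eps^m$ is $O(\eps^3)$, and by \eqref{f}
$$
w'-\frac w\eps=\Bigl(\frac1{\sin\eps}-\frac1\eps\Bigr)w+A\,R_{0,-1}^2 .
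$$
The function in parentheses is odd, and all its odd Taylor coefficients are positive. The left side is $\sum_m(m-1)w_m\eps^{m-1}$. Hence $w_3=Ac_0^2/8>0$, and by induction $w_m>0$ for all odd $m\geq3$. Thus the coefficient of $\eps^{2j}$ in $f$ exceeds $2A\lambda_j$ for every $j\geq2$.

The function $f$ is analytic on $(-\pi,\pi)$ and has nonnegative Taylor coefficients. By Pringsheim's theorem its Taylor series converges for $|\eps|<\pi$, and its sum there is $f$. We integrate this series term by term by monotone convergence. The result is finite by Lemma~\ref{trace}. So all $\sigma_n^{(j)}$ are finite, \eqref{series} converges for $|\eps|<\pi$, and the stated inequalities hold. Comparison with the series for $\ell$ shows that the radius is not larger than $\pi$.

For (c) we have $\eta=\pm1/4$. Compare with the scalar problem having the same $\eta$ and $\omega$. The numbers $c_k$ with $k\neq0$ are the same, and by \eqref{A} the two values of $A$ are opposite. Hence $c_0$ is smaller in the Dirac case. By \eqref{ric}, the Taylor coefficients of $F$ are, up to a common sign, polynomials in $A$ and the $c_k$ with nonnegative coefficients. The Dirac series is therefore majorized by the scalar one, and it can be integrated term by term for $|\eps|<\pi$. By \eqref{bound} its sum tends to infinity as $\eps\to\pi$.
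\end{proof}

\begin{remark}
For $n=2$ Theorem~\ref{corner}(b) gives $\sigma_2=1/(24\pi^2)$ for the complex scalar and $\sigma_2=1/(64\pi)$ for the Dirac field, which are the known values \cite{BMW}. For the scalar, \eqref{bound} then yields $a_2(\pi/2)\geq\ln2/(6\pi^2)\approx0.0117$. The bound in \cite{BWK} is $1/96\approx0.0104$, and the numerical value quoted there is $0.0128$.

A finer check is provided by $n=1$. In the scalar case the prescription of \cite{CHL} is to set $\eta=it$ and to integrate $-F/\cosh^2\pi t$ over $t,\omega>0$. Apply it to the two terms of \eqref{first}. The integrals separate in the variables $\omega\pm t$ and give
$$
\sigma_1=\frac1{128},\qquad\sigma_1^{(1)}=\frac{20+3\pi^2}{9216\,\pi^2},
$$
in agreement with \cite{CHL,Helmes}. For imaginary $\eta$ the numbers $c_k$ are no longer positive, which is why the proof of Theorem~\ref{corner}(a) does not extend to $n=1$.
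\end{remark}

\begin{thebibliography}{99}
\bibitem{BO} A. Borodin, G. Olshanski, Distributions on partitions, point processes, and the hypergeometric kernel, Comm. Math. Phys. 211 (2000).
\bibitem{BMW} P. Bueno, R. C. Myers, W. Witczak-Krempa, Universal corner entanglement from twist operators, JHEP 09 (2015) 091.
\bibitem{BWK} P. Bueno, W. Witczak-Krempa, Bounds on corner entanglement in quantum critical states, Phys. Rev. B 93 (2016); arXiv:1511.04077.
\bibitem{CH} H. Casini, M. Huerta, Universal terms for the entanglement entropy in $2+1$ dimensions, Nucl. Phys. B 764 (2007).
\bibitem{CH2} H. Casini, M. Huerta, Positivity, entanglement entropy, and minimal surfaces, JHEP 11 (2012) 087; arXiv:1203.4007.
\bibitem{CHL} H. Casini, M. Huerta, L. Leitao, Entanglement entropy for a Dirac fermion in three dimensions: vertex contribution, Nucl. Phys. B 814 (2009); arXiv:0811.1968.
\bibitem{CHK} G. Cuomo, Y.-C. He, Z. Komargodski, Impurities with a cusp: general theory and 3d Ising, arXiv:2406.10186.
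\bibitem{Helmes} J. Helmes, L. E. Hayward Sierens, A. Chandran, W. Witczak-Krempa, R. G. Melko, Universal corner entanglement of Dirac fermions and gapless bosons from the continuum to the lattice, Phys. Rev. B 94 (2016); arXiv:1606.03096.
\bibitem{HKK} L. Hillairet, V. Kalvin, A. Kokotov, Moduli spaces of meromorphic functions and determinant of the Laplacian, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{KK} V. Kalvin, A. Kokotov, Metrics of constant positive curvature with conical singularities, Hurwitz spaces, and determinants of Laplacians, Int. Math. Res. Not. (2019).
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{LMW} R. A. Lanzetta, I. Moult, Y. Wang, Eye-opening bounds on cusps, arXiv:2609.04302.
\bibitem{Lis} O. Lisovyy, On Painlev\'e VI transcendents related to the Dirac operator on the hyperbolic disk, J. Math. Phys. 49 (2008); arXiv:0710.5744.
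\bibitem{Ok} A. Okounkov, $SL(2)$ and $z$-measures, in: Random Matrix Models and Their Applications, MSRI Publ. 40, 2001.
\bibitem{PBT} J. Palmer, M. Beatty, C. A. Tracy, Tau functions for the Dirac operator on the Poincar\'e disk, Comm. Math. Phys. 165 (1994).
\bibitem{SMJ} M. Sato, T. Miwa, M. Jimbo, Holonomic quantum fields III, IV, Publ. RIMS 15 (1979).
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985).
\end{thebibliography}
\end{document}
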